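\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bs}{\mathbb{S}}

\begin{document}

\title{Building {\v C}ech complexes of hypercube graphs from skeleta of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N(\I_n,r)$ be the nerve of the closed balls of radius $\frac r2$ about the vertices of the $n$-dimensional hypercube graph.
We give short proofs of the main results of Adams, Shukla, and Singh on these complexes.
For $r=2$ and $r=3$, we build $\N(\I_n,r)$ from the $r$-skeleton of the solid cube by gluing along contractible subcomplexes.
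At scale $2$ this recovers their wedge of $2$-spheres.
At scale $3$ it gives an explicit wedge of $3$-spheres and $4$-spheres, which implies their results on dimension and homology without a computer calculation.
We also prove directly that the collapsibility number at scale $3$ is $5$ for $n\ge3$.
Their persistence bound follows from the observation that $\N(\I_n,r)\hookrightarrow\N(\I_n,r+1)$ is null-homotopic for even $r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected graph, regarded as a geodesic space with edges of length one.
A set of vertices is a simplex of the \v{C}ech complex $\N(G,r)$ if some point of $G$, not necessarily a vertex, lies within distance $\frac r2$ of all of them.
Thus $\N(G,0)$ is the vertex set and $\N(G,1)$ is the graph.
At larger scales the balls need not form a good cover, and homology can appear in higher dimensions.

Adams, Shukla, and Singh~\cite{ASS} studied these complexes for the hypercube graphs $\I_n$.
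Their main results, Theorems 4.1, 5.9, 5.13, and 6.1 of~\cite{ASS}, are the following.
\begin{enumerate}
\item[(A)] For $n\ge2$, the complex $\N(\I_n,2)$ has the homotopy type of a wedge of $2^{n-2}(n^2-3n+4)-1$ copies of $\bs^2$.
\item[(B)] For $n\ge4$, the complex $\N(\I_n,3)$ has the homotopy type of a complex of dimension at most $4$, its reduced homology is nonzero exactly in dimensions $3$ and $4$, and its collapsibility number is $5$.
\item[(C)] Every inclusion $\N(\I_n,r)\hookrightarrow\N(\I_n,r+2)$ is null-homotopic.
\end{enumerate}
Their proof of (A) is an induction over initial segments of the vertex set, in which links are computed by the nerve theorem.
Most of the work goes into (B).
There the upper bound comes from minimal exclusion sequences~\cite{Lew}.
Vanishing in low dimensions comes from homotopies of edge paths, a reduction of cycles, and the nerve theorem.
Nonvanishing comes from a machine computation for $n=4$, transferred to larger $n$ by retractions.

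Among later papers, Matsushita~\cite{Matsushita} describes the fundamental groups of the even-scale complexes of arbitrary graphs, and Biswas~\cite{Biswas} applies the link and deletion method at scale $2$ to other initial segments of the cube.
We know of no other proof of (B).
The case $n=r=3$ is due to Conant and Thistlethwaite~\cite[Example~3]{CT}, and we reprove it below.
Our approach is closest to work that sorts simplices by the smallest face of the cube containing them.
For Vietoris--Rips complexes, this face is the cubic hull of Adams and Virk~\cite{AV}, and Galetto, Monta\~no, and Wellner~\cite{GMW} study the spectral sequence of the filtration by its dimension.
In the same spirit, \cite[Lemma~5.10]{ASS}, modeled on work of Shukla~\cite{Shukla}, pushes low-dimensional cycles into the proper faces.

In this paper we show that, for $r\in\{2,3\}$ and $n\ge r$,
\begin{equation}\label{eq:main}
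\N(\I_n,r)\ \simeq\ \bigl(\text{$r$-skeleton of }[0,1]^n\bigr)\ \vee\bigvee_{2^{n-r}\binom nr}\N(\I_r,r).
\end{equation}
The proof repeats a single operation.
We start with a triangulation of the $r$-skeleton, add the \v{C}ech complexes of the $r$-faces, and then add the remaining simplices, always gluing along a contractible subcomplex.
Since $\N(\I_2,2)$ is a $2$-sphere and $\N(\I_3,3)$ is a $5$-sphere with four holes, \eqref{eq:main} gives (A) and the first two assertions of (B); see Theorems~\ref{thm:two} and~\ref{thm:three}.
It also shows that $\N(\I_n,3)$ is homotopy equivalent to a wedge of spheres, which answers \cite[Question~7.1]{ASS} for $r=3$ and appears to be new for $n\ge 4$.
The collapsibility number is no longer needed for the topology, and we determine it separately in Theorem~\ref{thm:collapse}.
For (C) we keep the contraction used in~\cite{ASS}, which is due to Virk, and observe in Theorem~\ref{thm:persistence} that only even scales need to be treated.

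Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:description} contains the steps common to both scales.
Sections~\ref{sec:two} and~\ref{sec:three} treat $r=2$ and $r=3$.
Section~\ref{sec:persistence} concerns persistence, and Section~\ref{sec:conclusion} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Simplicial complexes}

Our complexes are finite, and we count the empty set as a simplex.
We write $\Delta^S$ for the complex of all subsets of $S$.
A complex $K$ is a \emph{cone with apex $v$} if $\sigma\cup\{v\}\in K$ for every $\sigma\in K$.
Cones are contractible.
Our main tool is the following standard fact.

\begin{lemma}\label{lem:glue}
If $K$ and $L$ are connected complexes and $K\cap L$ is contractible, then $K\cup L\simeq K\vee L$.
If moreover $L$ is a simplex, then $K\cup L\simeq K$.
\end{lemma}

\begin{proof}
Put $A=K\cap L$.
Taking the quotient by a contractible subcomplex preserves the homotopy type~\cite[Proposition~0.17]{Hatcher}, so $K\cup L\simeq (K\cup L)/A=K/A\vee L/A\simeq K\vee L$.
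\end{proof}

\subsection*{Hypercube graphs}

The graph $\I_n$ has vertex set $\{0,1\}^n$, and the distance $d(u,v)$ is the number of coordinates in which $u$ and $v$ differ.
A vertex is \emph{even} or \emph{odd} according to the sum of its coordinates, so adjacent vertices have opposite parity.
As in~\cite{ASS}, $v^{i_1,\ldots,i_k}$ denotes $v$ with the coordinates $i_1,\ldots,i_k$ changed.
We put
\[
N(v)=\{v^1,\ldots,v^n\},\qquad N_k[v]=\{x: d(x,v)\le k\},\qquad N[v]=N_1[v].
\]
For $u\ne v$, the set $N[u]\cap N[v]$ is $\{u,v\}$ if $u=v^j$, is $\{v^j,v^k\}$ if $u=v^{j,k}$, and is empty otherwise.
In particular,
\begin{equation}\label{eq:common}
|N[u]\cap N[v]|\le2\qquad\text{for }u\ne v.
\end{equation}

\subsection*{Skeleta of the cube}

A \emph{$k$-face} is a subset of $\{0,1\}^n$ obtained by fixing $n-k$ coordinates.
There are $2^{n-k}\binom nk$ of them, and each induces a copy of $\I_k$.
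We call $2$-faces \emph{squares}.

The chains in the coordinatewise order on $\{0,1\}^n$ form the standard Freudenthal--Kuhn triangulation of $[0,1]^n$.
For a face $C$, let $T(C)$ be the complex of chains contained in $C$.
It triangulates the convex hull of $C$, and so is contractible.
For $2\le r\le n$, let $T_r$ be the union of the $T(C)$ over all $r$-faces $C$.
This is a triangulation of the $r$-skeleton of $[0,1]^n$.

The $r$-skeleton of a contractible cell complex is $(r-1)$-connected, and an $(r-1)$-connected complex of dimension $r$ is homotopy equivalent to a wedge of $r$-spheres~\cite[Section~9]{Bjorner}.
The Euler characteristic counts the spheres:
\begin{equation}\label{eq:skeleton}
T_r\simeq\bigvee_{b_r(n)}\bs^r,\qquad\text{where}\quad
b_r(n)=(-1)^r\Bigl(-1+\sum_{k=0}^r(-1)^k2^{n-k}\binom nk\Bigr).
\end{equation}
If $n>r$ then $b_r(n)>0$, because the boundary of an $(r+1)$-face is a nonzero cycle of top dimension.

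\section{Description of $\N(\I_n,r)$}\label{sec:description}

We first recall the generating simplices, as in~\cite[Section~2]{ASS}.

\begin{lemma}\label{lem:generators}
Let $k\ge0$ be an integer.
If $2k\le r<2k+1$, then $\N(\I_n,r)$ is generated by the sets $N_k[v]$.
If $2k+1\le r<2k+2$, then it is generated by the sets $N_k[v]\cup N_k[w]$ with $v$ adjacent to $w$.
\end{lemma}

\begin{proof}
Any point of the graph lies on an edge $\{v,w\}$ at a distance $t\le\frac12$ from $v$.
Its distance to a vertex $x$ is $\min\{d(x,v)+t,\ d(x,w)+1-t\}$.
If this is less than $k+1$, then $x\in N_k[v]\cup N_k[w]$.
If it is less than $k+\frac12$, then $x\in N_k[v]$.
Conversely, the points with $t=0$ and $t=\frac12$ show that the listed sets are simplices.
\end{proof}

For a face $C$, the \v{C}ech complex $\N(C,r)$ of the graph induced on $C$ is a subcomplex of $\N(\I_n,r)$.
For integers $2\le r\le n$, define
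\[
Y_r=\bigcup_{C\text{ an $r$-face}}\N(C,r)\qquad\text{and}\qquad Z_r=Y_r\cup\bigcup_v\Delta^{N[v]}.
\]
A maximal chain in an $r$-face $C$ is a path of length $r$, and lies within $\frac r2$ of its midpoint.
Hence $T(C)\subseteq\N(C,r)$, and we have connected complexes
\[
T_r\subseteq Y_r\subseteq Z_r\subseteq\N(\I_n,r).
\]

\begin{lemma}\label{lem:balls}
For $2\le r\le n$, we have $Z_r\simeq Y_r$.
\end{lemma}

\begin{proof}
Add the simplices $\Delta^{N[v]}$ to $Y_r$ one at a time, and consider a set $\sigma\subseteq N[v]$ just before $\Delta^{N[v]}$ is added.
If $\sigma$ contains at most $r$ neighbors of $v$, then $\sigma\subseteq N[v]\cap C$ for an $r$-face $C$ through $v$, so $\sigma\in\N(C,r)$.
If it contains more, then it lies in no $r$-face, and by~\eqref{eq:common} in no other $N[u]$.
Thus the subsets of $N[v]$ already present are those with at most $r$ neighbors of $v$.
They form a cone with apex $v$, and Lemma~\ref{lem:glue} applies.
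\end{proof}

\section{The case of $r=2$}\label{sec:two}

The complex $\N(\I_1,2)$ is an edge.
For larger $n$ we obtain (A).

\begin{theorem}\label{thm:two}
For $n\ge2$,
\[
\N(\I_n,2)\simeq\bigvee_{2^{n-2}(n^2-3n+4)-1}\bs^2.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:generators} and~\ref{lem:balls} give $\N(\I_n,2)=Z_2\simeq Y_2$.
The closed neighborhoods in a square $C$ are its four triples, so $\N(C,2)$ is a $2$-sphere.
Build $Y_2$ by adding these spheres to $T_2$ one at a time.
Two squares share at most an edge, so $\N(C,2)$ meets the complex built so far exactly in the disk $T(C)$.
By Lemma~\ref{lem:glue} and~\eqref{eq:skeleton}, $Y_2$ is homotopy equivalent to a wedge of
\[
b_2(n)+2^{n-2}\binom n2=2^n-n2^{n-1}+2^{n-1}\binom n2-1=2^{n-2}(n^2-3n+4)-1
\]
spheres of dimension $2$.
\end{proof}

\section{The case of $r=3$}\label{sec:three}

By Lemma~\ref{lem:generators}, the complex $\N(\I_n,3)$ is generated by the sets
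\[
F_e=N[v]\cup N[w]=N(v)\cup N(w),
\]
where $e=\{v,w\}$ ranges over the edges.
For $n\le2$ it is a simplex, so we assume $n\ge3$ throughout this section.

\subsection{Homotopy type and homology}

\begin{theorem}\label{thm:three}
For $n\ge3$,
\[
\N(\I_n,3)\simeq\bigvee_{b_3(n)}\bs^3\ \vee\bigvee_{3\cdot2^{n-3}\binom n3}\bs^4.
\]
In particular, $\N(\I_n,3)$ has the homotopy type of a $4$-dimensional simplicial complex, and for $n\ge4$ we have $\tilde H_i(\N(\I_n,3);\Z)\ne0$ exactly when $i\in\{3,4\}$.
\end{theorem}

The Betti numbers $(\beta_3,\beta_4)$ are therefore $(1,24)$ for $n=4$ and $(9,120)$ for $n=5$, in agreement with the computations in~\cite[Table~1]{ASS}.
We begin the proof with a single $3$-face.

\begin{lemma}\label{lem:cube}
We have $\N(\I_3,3)\simeq\bigvee_3\bs^4$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_4$ be the even vertices, and let $y_i$ be the antipode of $x_i$.
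Then $y_i$ is adjacent to $x_j$ exactly when $i\ne j$, so the sets $F_e$ are the complements of the pairs $\{x_i,y_j\}$ with $i\ne j$.
The complements of all sixteen pairs $\{x_i,y_j\}$ are the maximal simplices of the join
\[
\partial\Delta^{\{x_1,\ldots,x_4\}}*\partial\Delta^{\{y_1,\ldots,y_4\}}\cong\bs^2*\bs^2\cong\bs^5.
\]
A set that omits $x_i$, $y_i$, and one more vertex lies in some $F_e$.
So $\N(\I_3,3)$ is this sphere with the interiors of four $5$-simplices removed.
It is a deformation retract of $\bs^5$ minus four points, that is, of $\R^5$ minus three points.
\end{proof}

\begin{lemma}\label{lem:faces}
We have $Y_3\simeq T_3\vee\bigvee_C\N(C,3)$, where $C$ ranges over the $3$-faces.
\end{lemma}

\begin{proof}
Form $T^+$ by adding to $T_3$ the tetrahedra $\Delta^S$, one square $S$ at a time.
Each is glued along the disk $T(S)$, so $T^+\simeq T_3$.
For the same reason, if $C$ is a $3$-face, then $T^+(C)=T(C)\cup\bigcup_{S\subset C}\Delta^S$ is contractible.
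We have $T^+(C)\subseteq\N(C,3)$, since a square lies in $F_e$ for each of its edges $e$.

Now build $Y_3$ by adding the complexes $\N(C,3)$ to $T^+$ one at a time.
The intersection of $C$ with any other face of dimension at most $3$ lies in a square of $C$.
Hence $\N(C,3)$ meets the complex built so far exactly in $T^+(C)$, and Lemma~\ref{lem:glue} applies.
\end{proof}

It remains to add the simplices $F_e$.
Let $e=\{v,w\}$ with $w=v^i$.
Then $F_e$ is the disjoint union of $e$ and the parallel edges $e^j=\{v^j,w^j\}$ for $j\ne i$.
Call a subset of $F_e$ \emph{wide} if it meets at least three of the edges $e^j$.

\begin{lemma}\label{lem:wide}
Let $\sigma\subseteq F_e$ be wide.
\begin{enumerate}
\item[(i)] If $\sigma$ lies in a $3$-face, then $\sigma\subseteq N[v]$ or $\sigma\subseteq N[w]$.
\item[(ii)] Every set of the form $N[u]$ or $F_f$ that contains $\sigma$ also contains $e$.
\end{enumerate}
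\end{lemma}

\begin{proof}
Choose $x,y,z\in\sigma$ in distinct edges $e^j,e^k,e^l$, respectively.

(i) The coordinates $j,k,l$ are nonconstant on $\sigma$.
So coordinate $i$ is constant on $\sigma$, which gives the claim.

(ii) The vertices $x,y,z$ are pairwise nonadjacent, so if they lie in $N[u]$ then they lie in $N(u)$.
If they lie in $F_f$, then two of them are neighbors of the same endpoint $u$ of $f$.
In both cases we may assume that $x,y\in N(u)$ and $d(u,z)\le2$.
Then $x$ and $y$ have the same parity, so after exchanging $v$ and $w$ if necessary, $x=v^j$ and $y=v^k$.
Their common neighbors are $v$ and $v^{j,k}$, and the latter differs from $z$ in the three coordinates $j,k,l$.
Hence $u=v$, and the given set contains $N[v]\supseteq e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Build $\N(\I_n,3)$ by adding the simplices $\Delta^{F_e}$ to $Z_3$ one at a time.
We claim that, just before $\Delta^{F_e}$ is added, if a set $\sigma\subseteq F_e$ is present then so is $\sigma\cup e$.

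If $\sigma$ is not wide, then $\sigma\cup e\subseteq F_e\cap C$ for a $3$-face $C\supseteq e$, and $F_e\cap C\in\N(C,3)$.
Suppose that $\sigma$ is wide.
Being present, it lies in a $3$-face, in some $N[u]$, or in an earlier $F_f$.
Lemma~\ref{lem:wide}(i) reduces the first case to the second.
By Lemma~\ref{lem:wide}(ii), the simplex $N[u]$ or $F_f$ in question contains $\sigma\cup e$.
This proves the claim.

Each $\Delta^{F_e}$ is therefore glued along a cone, with either endpoint of $e$ as apex.
By Lemmas~\ref{lem:glue}, \ref{lem:balls}, and~\ref{lem:faces},
\[
\N(\I_n,3)\simeq Z_3\simeq Y_3\simeq T_3\vee\bigvee_{2^{n-3}\binom n3}\N(\I_3,3).
\]
Now apply~\eqref{eq:skeleton} and Lemma~\ref{lem:cube}, and recall that $b_3(n)>0$ for $n\ge4$.
\end{proof}

\subsection{Collapsibility}

Let $\rho$ be a simplex with at most $d$ vertices that lies in exactly one maximal simplex.
The removal of all simplices containing $\rho$ is an \emph{elementary $d$-collapse}.
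A complex is \emph{$d$-collapsible} if a sequence of such steps removes every simplex, and the least such $d$ is its \emph{collapsibility number}.
Wegner~\cite{Wegner} showed that the reduced homology of a $d$-collapsible complex vanishes in dimensions $d$ and higher.

We read the collapses off a decision tree.
This device goes back to Kahn, Saks, and Sturtevant~\cite{KSS}.
For $d$-collapses it amounts to iterating Tancer's link and deletion bound~\cite[Proposition~1.2]{Tancer}, which also underlies~\cite{Lew}.
What keeps the argument short here is that we treat the even vertices first.

\begin{theorem}\label{thm:collapse}
For $n\ge3$, the complex $\N(\I_n,3)$ has collapsibility number $5$.
\end{theorem}

\begin{proof}
The number is at least $5$, since $\tilde H_4\ne0$ by Theorem~\ref{thm:three}.

For the upper bound, fix an order on the vertices.
Let $\sigma$ be a simplex, say $\sigma\subseteq N(v)\cup N(w)$, where the odd vertex $v$ is adjacent to the even vertex $w$.
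We ask questions ``is $x\in\sigma$?'' in two rounds.
Each round ends as indicated, or when it runs out of vertices.
\begin{enumerate}
\item Ask about the even vertices in order, until the third yes.
\item If there were three yeses, they determine $v$ by~\eqref{eq:common}.
In that case ask about the odd vertices other than $v$ in order, until the second yes of this round.
Otherwise ask about all odd vertices in order, until the third yes of this round.
\end{enumerate}
Each question depends only on the previous answers.
Let $\rho$ and $\nu$ be the sets of vertices that received the answers yes and no, respectively.
Then $|\rho|\le5$.

Suppose that a simplex $\tau\subseteq N(v')\cup N(w')$, with $v'$ odd and adjacent to $w'$, gives the same answers.
If the first round ran out of vertices, then $\tau$ and $\sigma$ have the same even vertices.
Otherwise $v'=v$.
If the second round ran out of vertices, then $\tau$ and $\sigma$ have the same odd vertices, except possibly for $v\in N(w)$.
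Otherwise $w$ and $w'$ have three common neighbors, namely three yeses, or two yeses and $v=v'$, and so $w'=w$.
In all cases $\tau\subseteq N(v)\cup N(w)$.
The class of simplices giving these answers is therefore the interval
\[
\{\tau:\ \rho\subseteq\tau\subseteq(N(v)\cup N(w))\setminus\nu\}.
\]

Remove the classes in the lexicographic order of their answers, with yes before no.
If a simplex $\tau\supseteq\rho$ is not in the class of $\sigma$, then at the first question where they disagree the answer for $\tau$ is yes, so $\tau$ is removed earlier.
Thus, when its turn comes, the interval above consists of all remaining simplices containing $\rho$.
Its removal is an elementary $5$-collapse.
\end{proof}

Theorems~\ref{thm:three} and~\ref{thm:collapse} together prove (B).

\begin{remark}
This argument also repairs a step in the arXiv version of~\cite{ASS}.
The proof of Theorem~5.9 there asserts that minimal exclusion sequences have at most five distinct terms, for an arbitrary order of the maximal simplices.
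Consider, however, the simplex with ordered vertices $v,v^1,v^2,v^3,v^{1,2},v^{1,3}$, and an order beginning with the $F_e$ for
\[
e=\{v^{1,2},v^{1,2,3}\},\ \{v^2,v^{2,3}\},\ \{v^1,v^{1,3}\},\ \{v^1,v^{1,2}\},\ \{v,v^3\},\ \{v,v^2\}.
\]
The $k$th of these sets $F_e$ contains the first $k-1$ vertices and omits the $k$th, so six distinct terms occur.
\end{remark}

\section{Persistence}\label{sec:persistence}

We use Virk's method of setting the coordinates to zero one after another; see~\cite{AV} and~\cite[Section~6]{ASS}.
At an even scale it needs only one step of the filtration.

\begin{theorem}\label{thm:persistence}
Let $n\ge1$.
For every integer $k\ge0$, the inclusion $\N(\I_n,2k)\hookrightarrow\N(\I_n,2k+1)$ is null-homotopic.
Consequently, so is $\N(\I_n,r)\hookrightarrow\N(\I_n,r+2)$ for every $r\ge0$.
\end{theorem}

\begin{proof}
For $0\le i\le n$, let $p_i$ set the first $i$ coordinates of a vertex to zero.
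These maps do not increase distances.
Given $v$ and $i\ge1$, put $u=p_{i-1}(v)$.
Then $p_i(v)\in\{u,u^i\}$, so
\[
p_{i-1}(N_k[v])\cup p_i(N_k[v])\subseteq N_k[u]\cup N_k[u^i].
\]
By Lemma~\ref{lem:generators}, $p_{i-1}$ and $p_i$ are simplicial maps $\N(\I_n,2k)\to\N(\I_n,2k+1)$, and they are joined by a straight-line homotopy.
Since $p_0$ is the inclusion and $p_n$ is constant, the first assertion follows.

For the second, Lemma~\ref{lem:generators} lets us assume that $r$ is an integer.
One of $r$ and $r+1$ is even, so the inclusion factors through a null-homotopic map.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

For $r=2$ and $r=3$, the simplices that lie in no $r$-face have no effect on the homotopy type.
Lemma~\ref{lem:balls} holds at larger scales too, but Lemma~\ref{lem:wide} is specific to scale $3$.

\begin{question}
For which $r\ge4$ is the inclusion $Y_r\hookrightarrow\N(\I_n,r)$ a homotopy equivalence for all $n\ge r$?
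\end{question}

Theorem~\ref{thm:persistence} answers \cite[Question~7.5]{ASS} at even scales.
We do not know the answer at all odd scales.

\begin{question}
Is $\N(\I_n,2k+1)\hookrightarrow\N(\I_n,2k+2)$ null-homotopic for all $n$ and $k$?
\end{question}

\end{document}
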